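\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
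\newcommand{\Lo}{\otimes^{L}}

\title{Characters of Tilting Modules for Current Algebras of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the graded character of every indecomposable tilting module for the current algebra of $\mathfrak{sl}_N$. The filtration multiplicities are given by polynomials of Kazhdan--Lusztig type, which are computed recursively from Kostka--Foulkes polynomials. We deduce that a description of tilting modules conjectured by Bennett and Chari holds for all highest weights exactly when the simple Lie algebra is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. We also show, in every type, that the tilting modules of the truncated categories $\mathcal G(P^+\times J)$ agree with the untruncated ones away from the ends of the interval $J$.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite-dimensional complex simple Lie algebra, $P^+$ its set of dominant integral weights, and $\g[t]=\g\otimes\C[t]$ its current algebra. The category $\mathcal G$ of graded $\g[t]$-modules with finite-dimensional components and grades bounded above behaves much like a highest weight category. Its standard objects are the local Weyl modules $\Delta(\lambda,r)$, its costandard objects $\nabla(\lambda,r)$ are duals of global Weyl modules, and BGG reciprocity holds~\cite{CI}.

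Bennett and Chari~\cite{BC1} constructed and classified the indecomposable tilting modules $T(\lambda,r)$ in this category. The main theorem of Bennett and Bianchi~\cite{BB} does the same for the truncated categories $\mathcal G(\Gamma)$, where $\Gamma=P^+\times J$ and $J\subset\Z$ is an interval. Both constructions proceed by iterated universal extensions, and neither says which standard modules occur. As far as we know, the characters have been found only for $\g=\mathfrak{sl}_2$ and $J=\Z$. In that case the dual of $T(\lambda,r)$ is an exterior power of $\C^2\otimes\C[t]$, by~\cite{BC2}; generalizations of these exterior powers are studied in~\cite{BJ}. Bennett and Chari~\cite{BC2} tentatively conjectured that, for every $\g$, the dual of $T(\lambda,r)$ is free over the highest weight algebra $\bA_\lambda$, with fibre a dual local Weyl module.

In this paper we find the characters for all $\mathfrak{sl}_N$ and all $\lambda$. Let $u=v^2$ record the grading, and set
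\[
|\mu|=\sum_i\mu(h_i),\qquad d_\mu=\sum_i\binom{\mu(h_i)}2,\qquad b_\mu(u)=\prod_i\prod_{j=1}^{\mu(h_i)}(1-u^j).
\]
Our main result is the following formula.

\begin{Theorem}
For $\g=\mathfrak{sl}_N$ and all $(\lambda,r)\in P^+\times\Z$,
\[
\ch T(\lambda,r)=\sum_{\mu\le\lambda,\ |\mu|=|\lambda|}
\frac{v^{d_\lambda-d_\mu}\,p_{\lambda\mu}(v^{-1})}{b_\mu(u^{-1})}\,\ch\Delta(\mu,r).
\]
Here $\mu$ is dominant, and the $p_{\lambda\mu}\in\Z_+[v]$ are determined by the recursion~\eqref{rec}.
\end{Theorem}

The $p_{\lambda\mu}$ turn out to be graded composition multiplicities of perverse coherent sheaves on the nilpotent cone of $\mathfrak{gl}_{|\lambda|}$. Theorem~\ref{main} gives a fuller statement. Corollary~\ref{conj} finds exactly the weights of $\mathfrak{sl}_N$ for which the conjecture of Bennett and Chari is true, and gives a counterexample for every $\g$ other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.

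It is observed in~\cite{BB} that $T(\lambda,r)(\Gamma)$ need not be the truncation of $T(\lambda,r)$. The next theorem shows that the discrepancy is confined to the ends of $J$, so that the formula above also applies to the modules of~\cite{BB}.

\begin{Theorem}\label{trunc}
Let $\g$ be arbitrary and $\lambda\in P^+$. There is a constant $c=c(\lambda)$ with the following property. If $\Gamma=P^+\times J$, $a=\inf J$, and $J$ contains all integers from $r-c$ to $r+c$, then
\[
T(\lambda,r)(\Gamma)_{\ge a+c}\cong T(\lambda,r)_{\ge a+c}.
\]
In particular, $T(\lambda,r)(\Gamma)\cong T(\lambda,r)$ if moreover $a=-\infty$.
\end{Theorem}

Two questions remain open. We have no character formula outside type $A$. In the truncated categories we do not determine the grades below $a+c$, nor the modules with $r$ within $c$ of an end of $J$.

The proof uses skew Howe duality to turn equivariant $\C[\mathfrak{gl}_m]$-modules into $\mathfrak{sl}_N[t]$-modules. Howe dualities have been related to Weyl modules in~\cite{CHNT,FKM}. The homological formalism of Section~\ref{s4} is that of affine highest weight categories~\cite{Kl}, and Section~\ref{s51} is Ringel's construction~\cite{Ri}; see~\cite{Fu} for its affine version. Section~\ref{s52} is a form of Ringel duality, suggested by the description of tilting perverse coherent sheaves in~\cite{MTA}. The degree bounds rest on a theorem of Bezrukavnikov. The main additional step is Proposition~\ref{key}, which shows that no $\Delta(\mu,s)$ with $|\mu|<|\lambda|$ is needed.

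Section~\ref{s2} fixes notation and states the results we quote. Section~\ref{s3} contains the main theorem and its consequences. In Section~\ref{s4} we study an auxiliary algebra, and in Section~\ref{s5} we use it to construct the tilting modules. Section~\ref{s6} treats the truncated categories. An index of notation is given at the end.

\section{Preliminaries}\label{s2}

\subsection{Weyl modules}\label{s21}

We follow the notation of~\cite{BB}. The simple roots, simple coroots and fundamental weights are $\alpha_i$, $h_i$ and $\omega_i$, and $V(\mu)$ is the simple $\g$-module of highest weight $\mu$. We write $u^sM$ for $M$ with its grades raised by $s$, and $M_{\ge s}$ for the sum of the components of grade at least $s$. Characters are graded. We denote by $M^\vee$ the graded dual of $M$, made into a left module by the Chevalley anti-involution. This operation reverses grades and preserves $\g$-characters.

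The global Weyl module $W(\mu)$ is the universal locally $\g$-finite $\g[t]$-module generated by a vector $w_\mu$ of weight $\mu$ and grade $0$ with $\mathfrak n^+[t]w_\mu=0$. Let $\bA_\mu$ be the tensor product over $i$ of the rings of symmetric polynomials in $\mu(h_i)$ variables. Its Hilbert series is $1/b_\mu(u)$. It acts on $W(\mu)$ by endomorphisms, the $j$-th power sum of the $i$-th factor sending $w_\mu$ to $(h_i\otimes t^j)w_\mu$. The module $W(\mu)$ is free of finite rank over $\bA_\mu$, and $\Delta(\mu)=W(\mu)\otimes_{\bA_\mu}\C$ is the local Weyl module \cite{CFK,CL,CP,FoL,Na}. Finally,
\[
\Delta(\mu,r)=u^r\Delta(\mu),\qquad \nabla(\mu,r)=u^rW(\mu)^\vee.
\]

Let $\g=\mathfrak{sl}_N$ and put $\omega_0=\omega_N=0$. For a partition $\kappa$ with parts at most $N$, set $\mu_\kappa=\sum_i\omega_{\kappa_i}$. Among partitions of a fixed size, $\mu_\eta\le\mu_\kappa$ if and only if $\eta\ge\kappa$ in the dominance order. By~\cite{CL,Sa},
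\begin{equation}\label{kostka}
\ch\Delta(\mu_\kappa)=\sum_\eta K_{\eta\kappa}(u)\ch V(\mu_\eta),
\end{equation}
where $\eta$ runs over the partitions of the same size with parts at most $N$. The Kostka--Foulkes polynomial $K_{\eta\kappa}$ is nonzero exactly when $\eta\ge\kappa$. It equals $1$ if $\eta=\kappa$, and otherwise has no constant term.

\subsection{Tilting modules}\label{s22}

For $\Gamma=P^+\times J$, the category $\mathcal G(\Gamma)$ consists of the objects of $\mathcal G$ with grades in $J$. Its standard and costandard modules are obtained from $\Delta(\mu,s)$ and $\nabla(\mu,s)$, $s\in J$, by discarding the grades outside $J$. A module with finitely many weights is \emph{tilting} if it has two exhaustive increasing filtrations, one whose quotients are direct sums of standard modules and one whose quotients are direct sums of costandard modules. The multiplicities are determined by the character. We omit $\Gamma$ when $J=\Z$. The following is proved in \cite[Sections 4--6]{BB}, and in~\cite{BC1} for $J=\Z$.

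\begin{Theorem}\label{known}\quad
\begin{enumerate}\itemsep=0pt
\item Every tilting module is a direct sum of indecomposable tilting modules $T(\lambda,r)(\Gamma)$, $(\lambda,r)\in\Gamma$. The weights of $T(\lambda,r)(\Gamma)$ are at most $\lambda$. Its $\lambda$-weight space vanishes in grades above $r$ and is one-dimensional in grade $r$.
\item $T(\lambda,r)(\Gamma)$ is the union of a chain of finite-dimensional submodules which starts with $\Delta(\lambda,r)(\Gamma)$ and has standard quotients. Its grades are at most $r+c'$, where $c'$ depends only on $\lambda$. Each of its endomorphisms is invertible or locally nilpotent.
\item $\Ext^1(M,T)=0$ if $M\in\mathcal G(\Gamma)$ has a standard filtration and $T\in\mathcal G(\Gamma)$ is tilting. Moreover, $\Ext^1(\Delta(\mu,s),\Delta(\xi,s'))=0$ if $\mu\not\le\xi$, or if $\mu=\xi$ and $s\ge s'$.
\end{enumerate}
\end{Theorem}

In particular, both $\Delta(\lambda,r)$ and $\nabla(\lambda,r)$ occur in $T(\lambda,r)$, and $T(\lambda,r)=u^rT(\lambda,0)$.

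\subsection{Equivariant modules on $\mathfrak{gl}_m$}\label{s23}

The word \emph{degree} will always refer to cohomological degree, and \emph{grade} to the internal grading. The next lemma follows by taking a minimal free resolution.

\begin{Lemma}\label{nak}
Let $A$ be a positively graded polynomial ring in finitely many variables. Let $X$ be a bounded complex of graded $A$-modules whose cohomology has grades bounded below. If $X\Lo_A\C$ lies in degree $0$, then $X$ is quasi-isomorphic to a free module in degree $0$. If $X\Lo_A\C=0$, then $X$ is acyclic.
\end{Lemma}

Fix $m\ge1$ and set
\[
G=GL_m,\quad \fk=\mathfrak{gl}_m,\quad E=\C^m,\quad S=\C[\fk],\quad R=\C[x_1,\dots,x_m],\quad Z=S^G=R^{S_m}.
\]
Linear functions have grade $1$. Let $\mathsf D$ be the bounded derived category of finitely generated graded $G$-equivariant $S$-modules. We allow half-integral grades, so that $v$ is also a grade shift. For dominant $\kappa\in\Z^m$, let $U_\kappa$ be the simple $G$-module of highest weight $\kappa$. For any $\kappa\in\Z^m$, let $\kappa^+$ be its dominant rearrangement and $w_0\kappa$ its reversal.

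Let $\mathcal B$ be the variety of flags $E=E^0\supset\dots\supset E^m=0$. Put $\cL_i=E^{i-1}/E^i$ and $\cL_\kappa=\bigotimes_i\cL_i^{\kappa_i}$. Let $\widetilde\fk\subset\fk\times\mathcal B$ consist of the pairs in which $z\in\fk$ preserves the flag, and let $x_i$ be the eigenvalue of $z$ on $\cL_i$. The equations $x_1=\dots=x_m=0$ cut out the Springer resolution $\widetilde{\mathcal N}$ of the nilpotent cone $\mathcal N$. Define
\[
\tA_\kappa=R\Gamma(\widetilde\fk,\cL_\kappa),\qquad
\cA_\kappa=R\Gamma(\widetilde{\mathcal N},\cL_\kappa)=\tA_\kappa\Lo_R\C .
\]
The first is a complex of $S\otimes_ZR$-modules, and the second is an Andersen--Jantzen sheaf.

Let $\kappa$ be dominant. Then $\cA_\kappa$ lies in degree $0$, and for partitions $\eta,\kappa$ the graded multiplicity of $U_\eta$ in $\cA_\kappa$ is $K_{\eta\kappa}(u)$ \cite{Br,Lu}. Let $R_\kappa\subset R$ be the ring of invariants of the stabilizer of $\kappa$ in $S_m$, and put $\delta_\kappa=\#\{i<j:\kappa_i\ne\kappa_j\}$. The bundle $\cL_\kappa$ descends to the partial flag variety which retains only the $E^i$ with $\kappa_i>\kappa_{i+1}$. Let $\cE_\kappa$ be its derived global sections on the corresponding analogue of $\widetilde\fk$. For a Levi subalgebra $\mathfrak l$ one has $R\Gamma(\widetilde{\mathfrak l},\mathcal O)=\C[\mathfrak l]\otimes_{R_\kappa}R$, and hence
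\begin{equation}\label{par}
\tA_\kappa=\cE_\kappa\otimes_{R_\kappa}R,\qquad \cA_\kappa=\cE_\kappa\Lo_{R_\kappa}\C .
\end{equation}
By Lemma~\ref{nak}, $\cE_\kappa$ is a free $R_\kappa$-module in degree $0$.

For $Y\in\mathsf D$, let $Y^\dagger$ be $\RHom_S(Y,S)$ twisted by the automorphisms $g\mapsto(g^{\mathsf T})^{-1}$ of $G$ and $z\mapsto z^{\mathsf T}$ of $\fk$. Then $(S\otimes U_\kappa)^\dagger\cong S\otimes U_\kappa$. The canonical bundles of $\widetilde{\mathcal N}$ and $\fk$ are trivial, with generators of grades $\binom m2$ and $m^2$. Grothendieck duality therefore gives
\begin{equation}\label{gd}
\cA_\kappa^\dagger\cong u^{-\binom{m+1}2}\cA_{w_0\kappa}[-m],\qquad \kappa\in\Z^m .
\end{equation}

\subsection{Perverse coherent sheaves}\label{s24}

For dominant $\kappa$, put $\mathsf N_\kappa=v^{\delta_\kappa}\cA_\kappa$ and $\mathsf M_\kappa=v^{-\delta_\kappa}\cA_{w_0\kappa}$. We need the following facts about the heart $\mathcal P$ of the perverse coherent $t$-structure on the bounded derived category of graded equivariant coherent sheaves on $\mathcal N$.

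\begin{Theorem}[Bezrukavnikov]\label{bez}\quad
\begin{enumerate}\itemsep=0pt
\item Objects of $\mathcal P$ have finite length. Up to grade shift, the simple objects are the images $\mathsf L_\kappa$ of morphisms $\mathsf M_\kappa\to\mathsf N_\kappa$, with $\kappa$ dominant. The kernel and cokernel of this morphism involve only $\mathsf L_\eta$ with $\eta<\kappa$.
\item For every $\kappa\in\Z^m$, the object $\cA_\kappa$ lies in $\mathcal P$ and involves only $\mathsf L_\eta$ with $\eta\le\kappa^+$.
\item In the Grothendieck group,
\[
[\mathsf N_\kappa]=\sum_{\eta\le\kappa}n_{\eta\kappa}(v^{-1})[\mathsf L_\eta],\qquad
[\mathsf M_\kappa]=\sum_{\eta\le\kappa}n_{\eta\kappa}(v)[\mathsf L_\eta],
\]
where $n_{\kappa\kappa}=1$ and $n_{\eta\kappa}\in v\Z_+[v]$ for $\eta<\kappa$.
\end{enumerate}
\end{Theorem}

For (1) and (2) see~\cite{Be1} and, in the graded form, \cite{A1,A2}. Part (3) holds because, up to sign conventions, the $[\mathsf L_\kappa]$ form the self-dual Kazhdan--Lusztig basis of Ostrik~\cite{Os}. This is proved in~\cite{Be2,Be3}; the case of $GL_m$ is recalled in~\cite{FF}. Thus $(n_{\eta\kappa})$ is, up to signs, inverse to a matrix of parabolic Kazhdan--Lusztig polynomials of affine type $A$.

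\section{The main theorem and some consequences}\label{s3}

\subsection{The multiplicities}\label{s31}

Let $\g=\mathfrak{sl}_N$. For $\mu\in P^+$, let $\mu'$ be the partition with $\mu(h_i)$ parts equal to $i$. Put $[\mu]!=\prod_i\prod_{j=1}^{\mu(h_i)}\frac{v^j-v^{-j}}{v-v^{-1}}$, so that
\begin{equation}\label{bmu}
b_\mu(v^2)=(1-v^2)^{|\mu|}\,v^{d_\mu}\,[\mu]!\,.
\end{equation}
Since $|\mu|$ is the value of $\mu$ on the highest coroot, $\mu\le\lambda$ implies $|\mu|\le|\lambda|$. Set
\[
\Xi(\lambda)=\{\mu\in P^+:\mu\le\lambda,\ |\mu|=|\lambda|\}.
\]
The map $\mu\mapsto\mu'$ identifies $\Xi(\lambda)$ with the set of partitions $\kappa\ge\lambda'$ having exactly $|\lambda|$ parts, all less than $N$.

We look for polynomials $p_{\lambda\mu}$, $\mu\in\Xi(\lambda)$, with $p_{\lambda\lambda}=1$ and $p_{\lambda\mu}\in v\Z[v]$ for $\mu\ne\lambda$, such that for every $\xi\in\Xi(\lambda)$
\begin{equation}\label{rec}
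\sum_{\mu\in\Xi(\lambda)}\frac{p_{\lambda\mu}(v)\,K_{\xi'\mu'}(v^{-2})}{[\mu]!}\quad\text{is invariant under }v\mapsto v^{-1}.
\end{equation}
This condition expresses $p_{\lambda\xi}(v)-p_{\lambda\xi}(v^{-1})$ in terms of the $p_{\lambda\mu}$ with $\mu>\xi$. So there is at most one solution, and it can be computed recursively.

\begin{Theorem}\label{main}
Let $\g=\mathfrak{sl}_N$ and $\lambda\in P^+$.
\begin{enumerate}\itemsep=0pt
\item The polynomials $p_{\lambda\mu}$ exist. They equal the polynomials $n_{\lambda'\mu'}$ attached to $GL_{|\lambda|}$, and so have non-negative coefficients.
\item If $\mu\notin\Xi(\lambda)$, then no $\Delta(\mu,s)$ occurs in $T(\lambda,0)$. If $\mu\in\Xi(\lambda)$, then
\begin{align*}
\sum_s[T(\lambda,0):\Delta(\mu,s)]\,u^s&=v^{d_\lambda-d_\mu}\,p_{\lambda\mu}(v^{-1})/b_\mu(u^{-1}),\\
\sum_s[T(\lambda,0):\nabla(\mu,s)]\,u^s&=v^{d_\lambda-d_\mu}\,p_{\lambda\mu}(v).
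\end{align*}
\item The ring of symmetric polynomials in $|\lambda|$ variables acts on $T(\lambda,0)^\vee$ by $\g[t]$-endomorphisms and makes it a free module of finite rank.
\item If $\Xi(\lambda)=\{\lambda\}$, then $T(\lambda,0)^\vee\cong\Hom_{\bA_\lambda}(W(\lambda),\bA_\lambda)$, where $\g[t]$ acts through the Chevalley anti-involution.
\end{enumerate}
\end{Theorem}

Here $1/b_\mu(u^{-1})$ is expanded in powers of $u^{-1}$. The multiplicities of the $\nabla(\mu,s)$ with $|\mu|<|\lambda|$ can be read off from the character. For $N=2$ we always have $\Xi(\lambda)=\{\lambda\}$, and we recover the character formula of~\cite{BC2}.

\begin{Example}
Let $\lambda=\omega_k+\omega_l$ with $1\le l\le k<N$. Then $\Xi(\lambda)$ consists of the weights $\mu_j=\omega_{k+j}+\omega_{l-j}$ with $0\le j\le\min(l-1,N-1-k)$, and $K_{\mu_i'\mu_j'}(u)=u^{i-j}$ for $i\ge j$. For $j>0$, condition~\eqref{rec} gives $p_{\lambda\mu_j}=v^{2j}$ if $k>l$ and $p_{\lambda\mu_j}=v^{2j-1}$ if $k=l$. For $\mathfrak{sl}_4$ we obtain
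\[
\ch T(2\omega_2,0)=\frac{\ch\Delta(2\omega_2)}{(1-u^{-1})(1-u^{-2})}+\frac{\ch\Delta(\omega_1+\omega_3)}{(1-u^{-1})^2}.
\]
\end{Example}

\subsection{The conjecture of Bennett and Chari}

Say that $\lambda$ has property (BC) if $T(\lambda,0)^\vee$ has a graded action of $\bA_\lambda$, commuting with $\g[t]$, for which it is free with fibre a grade shift of $\Delta(\lambda)^\vee$. By Theorem~\ref{known}(1), this forces
\begin{equation}\label{bc}
\ch T(\lambda,0)^\vee=\ch\Delta(\lambda)^\vee/b_\lambda(u).
\end{equation}

\begin{Corollary}\label{conj}\quad
\begin{enumerate}\itemsep=0pt
\item For $\g=\mathfrak{sl}_N$, the weight $\lambda$ has property {\rm(BC)} if and only if $\sum_{i=2}^{N-2}\lambda(h_i)\le1$.
\item For a simple Lie algebra $\g$, every $\lambda\in P^+$ has property {\rm(BC)} if and only if $\g$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$.
\end{enumerate}
\end{Corollary}

\begin{proof}
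The inequality in (1) says that at most one part of $\lambda'$ differs from $1$ and $N-1$. This is equivalent to $\Xi(\lambda)=\{\lambda\}$, and then (BC) follows from Theorem~\ref{main}(4). Conversely, \eqref{bc} implies $p_{\lambda\mu}=0$ for $\mu\ne\lambda$. By~\eqref{rec}, $K_{\xi'\lambda'}$ is then constant for all $\xi\in\Xi(\lambda)$, which forces $\xi=\lambda$.

For (2), it remains to treat $\g\ne\mathfrak{sl}_2,\mathfrak{sl}_3$. Choose $i$ such that the dominant weight $\mu=2\omega_i-\alpha_i$ has $|\mu|\ge2$. A node with two neighbours will do, as will a long simple root adjacent to a short one. Let $\lambda=2\omega_i$.

By the relations for $\mathfrak{sl}_2[t]$, the space $\Delta(\lambda)_\mu$ is spanned by $x_i^-w_\lambda$ and $(x_i^-\otimes t)w_\lambda$. It is two-dimensional, because $W(\lambda)$ is free over $\bA_\lambda$ and a generic fibre maps onto a tensor product of two evaluation modules $V(\omega_i)$. Hence $V(\mu)$ has graded multiplicity $u$ in $\Delta(\lambda)$.

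Suppose that~\eqref{bc} holds. In the filtration of $T(\lambda,0)^\vee$ by global Weyl modules, $W(\lambda)$ then occurs once, and $W(\mu)$ has graded multiplicity
\[
b_\mu(u)\,\frac{u^{-1}-u}{(1-u)(1-u^2)}=\frac{u^{-1}b_\mu(u)}{1-u}.
\]
This is a nonzero Laurent polynomial vanishing at $u=1$. It therefore has a negative coefficient, a contradiction.
\end{proof}

\section{An auxiliary algebra and its standard modules}\label{s4}

In this section and the next, $\g=\mathfrak{sl}_N$ and $\lambda\ne0$; Theorem~\ref{main} is trivial for $\lambda=0$. Put $m=|\lambda|$ and $\nu=\lambda'$, and let $n$ be the size of $\nu$.

Let $\widetilde\Omega$ be the set of $\kappa\in\{0,\dots,N\}^m$ with sum $n$, and $\Omega$ its subset of dominant elements. An entry of $\kappa$ is a \emph{boundary entry} if it equals $0$ or $N$. Let $\Omega^\circ\subset\Omega$ consist of the elements without boundary entries. Both $\Omega$ and $\Omega^\circ$ are downward closed among dominant weights, and $\nu\in\Omega^\circ$. Fix a total order on $\Omega$ refining the dominance order.

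\subsection{The algebra $H$}\label{s41}

By skew Howe duality~\cite{Ho},
\[
\mathbb F:=\textstyle\bigwedge^n(\C^N\otimes E^*)=\bigoplus_{\kappa\in\Omega}V(\mu_\kappa)\otimes U_\kappa^* .
\]
Let $H=(\End\mathbb F\otimes S)^G$ be the graded algebra of equivariant polynomial maps $\fk\to\End\mathbb F$. It is finite over its central subalgebra $Z$. Define a homomorphism $\mathbf U(\mathfrak{gl}_N[t])\to H$ by sending $y\otimes t^j$ to the map whose value at $z$ is the derivation induced by $y\otimes(z^{\mathsf T})^j$. In this way $H$-modules become $\g[t]$-modules.

The formula $\tau(h)(z)=h(z^{\mathsf T})^{\mathsf T}$, with transposes taken in the standard bases, defines an anti-involution of $H$. It fixes $Z$ and sends $y\otimes t^j$ to $y^{\mathsf T}\otimes t^j$. For a left module $X$, let $X^\tau$ be the corresponding right module. Let $e_\kappa\in H$ be the projection onto the tensor product of the highest weight line of $V(\mu_\kappa)$ with $U_\kappa^*$. It is fixed by $\tau$, and $X=0$ if all $e_\kappa X$ vanish.

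All $H$-modules below are graded and finitely generated, and $\Hom_H$ and $\Ext_H$ include maps of all grades. The exact functor $\Phi(Y)=(\mathbb F\otimes Y)^G$ takes equivariant $S$-modules to $H$-modules, and
\[
e_\kappa\Phi(Y)=\Hom_G(U_\kappa,Y),\qquad \Phi(S\otimes U_\kappa)=He_\kappa .
\]
Let $\mathsf D_{\le\kappa}\subset\mathsf D$ be the triangulated subcategory generated by the grade shifts of the $S\otimes U_\eta$ with $\eta\le\kappa$, and define $\mathsf D_{<\kappa}$ similarly. If $\kappa\in\Omega$ and $Y\in\mathsf D_{\le\kappa}$, then $\Phi(Y)$ is represented by a bounded complex of projectives involving only $He_\eta$ with $\eta\le\kappa$.

\begin{Lemma}\label{bott}
Let $\kappa\in\Z^m$.
\begin{enumerate}\itemsep=0pt
\item $\tA_\kappa$ and $\cA_\kappa$ lie in $\mathsf D_{\le\kappa^+}$.
\item If $\kappa$ is dominant, the cone of the natural map $S\otimes U_\kappa\to\cE_\kappa$ lies in $\mathsf D_{<\kappa}$.
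\item If $U_\eta$ occurs in the cohomology of $\cA_\kappa$, then $\eta_1\ge\kappa_1$ and $\eta_m\le\kappa_m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The subvariety $\widetilde\fk\subset\fk\times\mathcal B$ is cut out by a regular section of the tangent bundle $\mathcal T$ of $\mathcal B$. By the Koszul complex, $\tA_\kappa$ is an iterated extension of shifts of objects $S\otimes R\Gamma(\mathcal B,\cL_{\kappa-\beta})$, where $\beta$ is a sum of distinct positive roots. Let $\rho$ be the half sum of the positive roots. By Bott's theorem, if $U_\eta$ occurs here then
\[
\eta+\rho=w\kappa+w(\rho-\beta)
\]
for some $w\in S_m$. Now $w\kappa\le\kappa^+$, and $w(\rho-\beta)\le\rho$ because $\rho-\beta$ is a weight of the simple module of highest weight $\rho$. This proves (1) for $\tA_\kappa$. For $\cA_\kappa$, use the Koszul complex of $x_1,\dots,x_m$.

For (2), argue in the same way on the partial flag variety, where $\beta$ is a sum of roots of the nilradical. If $\eta=\kappa$, then $w\kappa=\kappa$ and $\beta=\rho-w^{-1}\rho$. So $\beta$ lies in the root lattice of the Levi subgroup, and must be the empty sum.

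For (3), the graded components of $\cA_\kappa$ are $R\Gamma(\mathcal B,\Sym^j\mathcal T\otimes\cL_\kappa)$. Hence $\eta+\rho$ is a permutation of $\kappa+\beta+\rho$ for some sum $\beta$ of positive roots, and $\beta_1\ge0\ge\beta_m$.
\end{proof}

\subsection{Comparison with global Weyl modules}\label{s42}

For $\kappa\in\Omega$, put $D_\kappa=\Phi(\cE_\kappa)$. By Section~\ref{s23}, this $(H,R_\kappa)$-bimodule is free over $R_\kappa$. We have $e_\eta D_\kappa=0$ unless $\eta\ge\kappa$, and $e_\kappa D_\kappa$ is free on one generator $w$ of grade $0$.

Identify $\bA_{\mu_\kappa}$ with the subring of $R_\kappa$ consisting of the polynomials which involve only the $x_i$ with $0<\kappa_i<N$. Thus $R_\kappa=\bA_{\mu_\kappa}$ for $\kappa\in\Omega^\circ$.

\begin{Proposition}\label{weyl}
There is an isomorphism of $(\g[t],R_\kappa)$-bimodules $D_\kappa\cong W(\mu_\kappa)\otimes_{\bA_{\mu_\kappa}}R_\kappa$. The diagonal matrix units act on $w$ by
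\[
(E_{jj}\otimes t^s)w=\Big(\sum_{i:\,\kappa_i\ge j}x_i^s\Big)w .
\]
\end{Proposition}

\begin{proof}
Let $x\in\C^m$ have distinct coordinates. The fibre of $\widetilde\fk$ over $x$ is the quotient of $G$ by its diagonal torus. So the fibre of $D_\kappa$ at $x$ is the $(-\kappa)$-weight space of $\mathbb F$, with $z=\operatorname{diag}(x)$. This is the tensor product of the evaluation modules $\bigwedge^{\kappa_i}\C^N$ at the points $x_i$, which is a simple $\g[t]$-module.

The $\mu_\kappa$-weight space of $D_\kappa$ is $R_\kappa w$, and there are no higher weights. The displayed formula holds in all the fibres just described, so it holds in $D_\kappa$. Hence $w_{\mu_\kappa}\mapsto w$ defines a bimodule map $W(\mu_\kappa)\otimes_{\bA_{\mu_\kappa}}R_\kappa\to D_\kappa$. It is surjective on these fibres, by simplicity.

By~\eqref{kostka} and~\eqref{par}, both sides are free $R_\kappa$-modules of the same graded rank. The determinant of the map is therefore nonzero and of grade $0$, so it is a unit.
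\end{proof}

\subsection{Some homological results}\label{s43}

For a bounded complex $X$ of $H$-modules, $Y\in\mathsf D$ and $\kappa\in\Omega$, define
\[
F_X(Y)=X^\tau\Lo_H\Phi(Y),\qquad C_\kappa(X)=F_X(\cE_\kappa),\qquad B_\kappa(X)=\RHom_H(D_\kappa,X).
\]
The last two are complexes of $R_\kappa$-modules. By Lemma~\ref{bott}, their cohomology is bounded and finitely generated.

\begin{Lemma}\label{orth}\quad
\begin{enumerate}\itemsep=0pt
\item If $e_\eta X$ is acyclic for all $\eta<\kappa$, then $B_\kappa(X)\cong e_\kappa X\cong C_\kappa(X)$. The resulting actions of $R_\kappa$ on cohomology agree.
\item $B_\kappa(D_\kappa)=C_\kappa(D_\kappa)=R_\kappa$. Moreover, $B_\kappa(D_\eta)=0$ unless $\eta\le\kappa$, and $C_\kappa(D_\eta)=0$ unless $\eta=\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The isomorphisms in (1) follow from Lemma~\ref{bott}(2). They are given by $\phi\mapsto\phi(w)$ and $x\mapsto x\otimes w$. They commute with $Z$ and with the $E_{jj}\otimes t^s$, since $\tau$ fixes these elements. By Proposition~\ref{weyl}, the actions of these elements on $w$ generate $R_\kappa$. This proves (1).

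Part (2) follows from (1) applied to $X=D_\eta$ with $\eta\not<\kappa$, together with the symmetry $C_\kappa(D_\eta)\cong C_\eta(D_\kappa)$.
\end{proof}

\begin{Lemma}\label{filt}
Suppose that $C_\kappa(X)$ lies in degree $0$ for all $\kappa\in\Omega$. Then $X$ is a module in degree $0$. It has a finite filtration with quotients $D_\kappa\otimes_{R_\kappa}C_\kappa(X)$, arranged from the bottom in the fixed total order.
\end{Lemma}

\begin{proof}
Let $\kappa$ be the first element for which $e_\kappa X$ is not acyclic. By Lemma~\ref{orth}(1), $B_\kappa(X)\cong C_\kappa(X)$ lies in degree $0$. Evaluation gives a morphism $D_\kappa\otimes_{R_\kappa}C_\kappa(X)\to X$, which becomes an isomorphism after applying $e_\kappa$.

Let $X'$ be its cone. Then $e_\eta X'$ is acyclic for all $\eta$ up to and including $\kappa$. By Lemma~\ref{orth}, $C_\kappa(X')=0$ and $C_\eta(X')=C_\eta(X)$ for $\eta\ne\kappa$. By descending induction on $\kappa$, the lemma holds for $X'$, and hence for $X$.
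\end{proof}

Since $C_\eta(He_\kappa)=e_\kappa D_\eta$ is free over $R_\eta$, the lemma gives an exact sequence
\begin{equation}\label{proj}
0\to P'\to He_\kappa\to D_\kappa\to0,
\end{equation}
in which $P'$ has a finite filtration by grade shifts of modules $D_\eta$ with $\eta<\kappa$.

\begin{Lemma}\label{dual}
Let $\kappa\in\Omega$. The following isomorphisms hold, naturally in $X$.
\begin{enumerate}\itemsep=0pt
\item $\RHom_H(\Phi(Y),X)\cong F_X(Y^\dagger)$ as complexes of $Z$-modules, for $Y\in\mathsf D_{\le\kappa}$.
\item $F_X(\mathsf N_\kappa)\cong v^{\delta_\kappa}C_\kappa(X)\Lo_{R_\kappa}\C$ and $F_X(\mathsf M_\kappa)\cong v^{\delta_\kappa}B_\kappa(X)\Lo_{R_\kappa}\C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $Y=S\otimes U_\eta$ with $\eta\in\Omega$, we have functorial isomorphisms
\[
\Hom_H(\Phi(Y),H)=(\mathbb F^*\otimes\Hom_S(Y,S))^G\cong\Phi(Y^\dagger)^\tau .
\]
Every $Y\in\mathsf D_{\le\kappa}$ is represented by a bounded complex of sums of shifts of such modules, so (1) follows.

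The first formula in (2) is~\eqref{par}. For the second, (1) and~\eqref{gd} give
\[
F_X(\cA_{w_0\kappa})\cong u^{\binom{m+1}2}\RHom_{R_\kappa}(\C,B_\kappa(X))[m].
\]
The grades of the $m$ generators of $R_\kappa$ add up to $\binom{m+1}2-\delta_\kappa$. By self-duality of the Koszul complex, the right side is $u^{\delta_\kappa}B_\kappa(X)\Lo_{R_\kappa}\C$.
\end{proof}

\section{Construction of the tilting modules}\label{s5}

\subsection{Universal extensions}\label{s51}

We first use only the standard modules indexed by $\Omega^\circ$.

\begin{Proposition}\label{univ}
There is an $H$-module $\bX$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item $\bX$ has a finite filtration by grade shifts of modules $D_\kappa$ with $\kappa\in\Omega^\circ$, and $C_\nu(\bX)=R_\nu$.
\item $B_\kappa(\bX)$ lies in degree $0$ for all $\kappa\in\Omega^\circ$.
\item For $\kappa\in\Omega^\circ\setminus\{\nu\}$, every homogeneous map $D_\kappa\to\bX$ induces the zero map $C_\kappa(D_\kappa)\otimes_{R_\kappa}\C\to C_\kappa(\bX)\otimes_{R_\kappa}\C$.
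\end{enumerate}
\end{Proposition}

\begin{proof}
List $\nu$ and the elements of $\Omega^\circ$ following it, in order, as $\nu=\kappa^0,\kappa^1,\dots,\kappa^l$. Put $X_0=D_\nu$. Given $X_{j-1}$, write $\kappa=\kappa^j$ and choose a minimal graded free cover $Q_j\to\Ext^1_H(D_\kappa,X_{j-1})$ over $R_\kappa$. It defines an extension
\[
0\to X_{j-1}\to X_j\to D_\kappa\otimes_{R_\kappa}Q_j\to0
\]
whose connecting map $Q_j=\Hom_H(D_\kappa,D_\kappa\otimes_{R_\kappa}Q_j)\to\Ext^1_H(D_\kappa,X_{j-1})$ is the chosen cover. Set $\bX=X_l$. Then (1) holds.

By Lemma~\ref{orth}(2), we have $\Ext^1_H(D_{\kappa^j},X_j)=0$, and later steps preserve this vanishing. The same lemma covers the elements of $\Omega^\circ$ preceding $\nu$. Thus $\Ext^1_H(D_\kappa,\bX)=0$ for all $\kappa\in\Omega^\circ$. Dimension shifting with~\eqref{proj} gives (2).

In (3) we may assume that $\kappa=\kappa^j$ with $j>0$, since otherwise $C_\kappa(\bX)=0$. By Lemma~\ref{orth}(2), any map $D_\kappa\to\bX$ lands in $X_j$, and $C_\kappa(\bX)=Q_j$. The image of this map in $Q_j$ is killed by the connecting map. By minimality of the cover, it vanishes in $Q_j\otimes_{R_\kappa}\C$.
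\end{proof}

\subsection{Computing the multiplicities}\label{s52}

\begin{Proposition}\label{mult}\quad
\begin{enumerate}\itemsep=0pt
\item If $\kappa\in\widetilde\Omega$ has no boundary entries, then $F_\bX(\cA_\kappa)$ lies in degree $0$.
\item For $\kappa\in\Omega^\circ$, the graded dimensions of $F_\bX(\mathsf N_\kappa)$ and $F_\bX(\mathsf M_\kappa)$ are $v^{\delta_\nu}n_{\nu\kappa}(v^{-1})$ and $v^{\delta_\nu}n_{\nu\kappa}(v)$, where $n_{\nu\kappa}=0$ unless $\nu\le\kappa$.
\item If $\kappa\in\widetilde\Omega$ has $\kappa_1=N$ or $\kappa_m=0$, then $F_\bX(\cA_\kappa)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\kappa\in\Omega^\circ$. The module $C_\kappa(\bX)$ is free, and $B_\kappa(\bX)$ lies in degree $0$. By Lemma~\ref{dual}(2), $F_\bX(\mathsf N_\kappa)$ lies in degree $0$ and $F_\bX(\mathsf M_\kappa)$ lies in degrees $\le0$.

Assume inductively that $F_\bX(\mathsf L_\eta)$ lies in degree $0$ for all $\eta<\kappa$, and apply Theorem~\ref{bez}(1). The inclusion $\mathsf L_\kappa\to\mathsf N_\kappa$ shows that $F_\bX(\mathsf L_\kappa)$ lies in degrees $\ge0$. The surjection $\mathsf M_\kappa\to\mathsf L_\kappa$ shows that it lies in degrees $\le0$. Hence $F_\bX$ is an exact functor to graded vector spaces on the Serre subcategory of $\mathcal P$ generated by the shifts of the $\mathsf L_\kappa$, $\kappa\in\Omega^\circ$. Part (1) now follows from Theorem~\ref{bez}(2).

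By exactness, $F_\bX(\mathsf L_\kappa)$ is the image of $F_\bX(\mathsf M_\kappa)\to F_\bX(\mathsf N_\kappa)$. We claim that it is zero for $\kappa\ne\nu$. By Lemma~\ref{dual}(2), $F_\bX(\mathsf M_\kappa)$ is a grade shift of $\Hom_H(D_\kappa,\bX)\otimes_{R_\kappa}\C$. By naturality, it is spanned by the images of $F_{D_\kappa}(\mathsf M_\kappa)$ under homogeneous maps $\phi\colon D_\kappa\to\bX$. For each such $\phi$ there is a commutative square
\[
\begin{array}{ccc}
F_{D_\kappa}(\mathsf M_\kappa)&\longrightarrow&F_{D_\kappa}(\mathsf N_\kappa)\\
\downarrow&&\downarrow\\
F_\bX(\mathsf M_\kappa)&\longrightarrow&F_\bX(\mathsf N_\kappa).
\end{array}
\]
Its right arrow is zero by Proposition~\ref{univ}(3). This proves the claim.

It follows that $F_\bX(\mathsf L_\nu)=F_\bX(\mathsf N_\nu)=v^{\delta_\nu}\C$, and Theorem~\ref{bez}(3) gives (2).

Finally, $\bX$ has a finite projective resolution involving only $He_\eta$ with $\eta\in\Omega^\circ$. Under the hypothesis of (3), Lemma~\ref{bott}(3) shows that $e_\eta\Phi(\cA_\kappa)$ is acyclic for these $\eta$. This proves (3).
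\end{proof}

\subsection{The module $\bT$}\label{s53}

The module $\bX$ is free of finite rank over $Z$. Define
\[
\bT=u^{\delta_\nu}\Hom_Z(\bX,Z),
\]
with $H$ acting on the left through $\tau$. For $\kappa\in\widetilde\Omega$, the complex $\Phi(\cA_\kappa)$ is perfect, so
\[
F_\bT(\cA_\kappa)\cong u^{\delta_\nu}\RHom_Z\big(\RHom_H(\Phi(\cA_\kappa),\bX),Z\big).
\]
For a complex $L$ of $Z$-modules with finite-dimensional cohomology, local duality gives $\RHom_Z(L,Z)\cong u^{-\binom{m+1}2}L^*[-m]$. Combining this with Lemma~\ref{dual}(1) and~\eqref{gd}, we obtain
\begin{equation}\label{TX}
F_\bT(\cA_\kappa)\cong u^{\delta_\nu}F_\bX(\cA_{w_0\kappa})^*,\qquad\kappa\in\widetilde\Omega .
\end{equation}

For $\kappa\in\widetilde\Omega$, put $R^\kappa=\C[x_i:0<\kappa_i<N]$. The following proposition is the reason that $\bT$ has a filtration by global Weyl modules. Its proof is given in Section~\ref{s55}.

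\begin{Proposition}\label{key}
For every $\kappa\in\widetilde\Omega$, the complex $F_\bT(\tA_\kappa)$ lies in degree $0$ and is a free $R^\kappa$-module, possibly of infinite rank.
\end{Proposition}

\subsection{Proof of Theorem~\ref{main}}\label{s54}

We show that $\bT^\vee\cong T(\lambda,0)$. The module $\bT^\vee$ belongs to $\mathcal G$ and has finitely many weights. If $\kappa\in\Omega^\circ$ and $\mu=\mu_\kappa$, then $\delta_\kappa=\binom m2-d_\mu$, so that $\delta_\kappa-\delta_\nu=d_\lambda-d_\mu$. Moreover, $\kappa\ge\nu$ exactly when $\mu\in\Xi(\lambda)$.

\emph{The costandard filtration.} Let $\kappa\in\Omega$. By~\eqref{par}, $C_\kappa(\bT)$ is a direct summand over $R_\kappa$ of $F_\bT(\tA_\kappa)=C_\kappa(\bT)\otimes_{R_\kappa}R$. The ring $R^\kappa$ is free over $\bA_{\mu_\kappa}$. So Proposition~\ref{key} shows that $C_\kappa(\bT)$ lies in degree $0$ and is free over $\bA_{\mu_\kappa}$.

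By Lemma~\ref{filt} and Proposition~\ref{weyl}, $\bT$ has a finite filtration with quotients
\[
W(\mu_\kappa)\otimes_{\bA_{\mu_\kappa}}C_\kappa(\bT),\qquad\kappa\in\Omega.
\]
Each quotient is a direct sum of grade shifts of $W(\mu_\kappa)$. Hence $\bT^\vee$ has a costandard filtration.

For $\kappa\in\Omega^\circ$, the graded rank of $C_\kappa(\bT)$ is the graded dimension of $F_\bT(\cA_\kappa)$. By~\eqref{TX} and Proposition~\ref{mult}(2), this is $v^{\delta_\nu-\delta_\kappa}n_{\nu\kappa}(v^{-1})$. Thus, for $\mu=\mu_\kappa$,
\begin{equation}\label{nab}
\sum_s[\bT^\vee:\nabla(\mu,s)]\,u^s=v^{d_\lambda-d_\mu}\,n_{\nu\kappa}(v).
\end{equation}

\emph{The standard filtration.} We have $\bT^\vee=u^{-\delta_\nu}\bX\otimes_ZZ^*$, where $Z^*$ is the graded dual of $Z$. The module $Z^*$ has an exhaustive increasing filtration with one-dimensional quotients. So $\bT^\vee$ has an exhaustive increasing filtration whose quotients are grade shifts of $\bX\otimes_Z\C$.

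In turn, $\bX\otimes_Z\C$ has a finite filtration by shifts of the modules $D_\kappa\otimes_Z\C$, $\kappa\in\Omega^\circ$. By Proposition~\ref{mult}(2), the graded multiplicities are $v^{\delta_\nu-\delta_\kappa}n_{\nu\kappa}(v^{-1})$. By Proposition~\ref{weyl}, $D_\kappa\otimes_Z\C$ has a finite filtration by shifts of $\Delta(\mu)$, $\mu=\mu_\kappa$, with graded multiplicity
\[
b(u)/b_\mu(u)=u^{\delta_\kappa}\,b(u^{-1})/b_\mu(u^{-1}),\qquad\text{where }b(u)=\prod_{j=1}^m(1-u^j).
\]
The Hilbert series of $Z^*$ is $1/b(u^{-1})$. Therefore $\bT^\vee$ has a standard filtration which involves only $\mu\in\Xi(\lambda)$, and
\begin{equation}\label{del}
\sum_s[\bT^\vee:\Delta(\mu,s)]\,u^s=v^{d_\lambda-d_\mu}\,n_{\nu\kappa}(v^{-1})/b_\mu(u^{-1}).
\end{equation}

\emph{Indecomposability.} We have shown that $\bT^\vee$ is tilting, so it is a direct sum of modules $T(\mu,s)$. Such a summand contributes both $\Delta(\mu,s)$ and $\nabla(\mu,s)$. In particular $\mu\in\Xi(\lambda)$. If $\mu\ne\lambda$, then Theorem~\ref{bez}(3) and~\eqref{nab} give $2s>d_\lambda-d_\mu$, whereas~\eqref{del} gives $2s<d_\lambda-d_\mu$. Hence $\mu=\lambda$. By~\eqref{nab} there is exactly one summand, and it has $s=0$.

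\emph{The recursion.} Let $\xi\in\Xi(\lambda)$. We compute the graded multiplicity of $V(\xi)$ in $\bT^\vee$ from each of the two filtrations. Only weights $\mu$ with $\xi\le\mu\le\lambda$ contribute, and these lie in $\Xi(\lambda)$. Using~\eqref{kostka} and~\eqref{bmu}, and cancelling the common factor $v^{d_\lambda}(1-v^{-2})^{-m}$, we get
\[
\sum_{\mu\in\Xi(\lambda)}\frac{n_{\nu\mu'}(v)K_{\xi'\mu'}(v^{-2})}{[\mu]!}
=\sum_{\mu\in\Xi(\lambda)}\frac{n_{\nu\mu'}(v^{-1})K_{\xi'\mu'}(v^{2})}{[\mu]!}.
\]
So the polynomials $n_{\nu\mu'}$ solve~\eqref{rec}. This proves (1) and (2).

Part (3) holds by the definition of $\bT$. If $\Xi(\lambda)=\{\lambda\}$, then $\bX=D_\nu=W(\lambda)$. Part (4) then follows from $\Hom_Z(R_\nu,Z)\cong u^{-\delta_\nu}R_\nu$. \qed

\subsection{Proof of Proposition~\ref{key}}\label{s55}

We move boundary entries to the ends of $\kappa$, where Proposition~\ref{mult}(3) applies. The following lemma controls one move. It is a deformed version of a standard relation between Andersen--Jantzen sheaves \cite{A1,Be1}. Our use of it is modelled on the exact sequences of Kang and Kashiwara~\cite{KK} for quiver Hecke algebras. We suppress grade shifts in this subsection.

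Suppose that $\kappa_i>\kappa_{i+1}$. Call $\eta\in\Z^m$ \emph{intermediate} if it has the same sum as $\kappa$, agrees with $\kappa$ outside positions $i$ and $i+1$, and has $\eta_i$, $\eta_{i+1}$ strictly between $\kappa_{i+1}$ and $\kappa_i$. Let $s_i$ be the transposition of $i$ and $i+1$, and let $\sigma$ denote the twist of an $R$-action by $s_i$.

\begin{Lemma}\label{rank2}
In the derived category of graded equivariant $S\otimes_ZR$-modules there are distinguished triangles
\[
\sigma\tA_{s_i\kappa}\to\tA_\kappa\to\mathcal Q\to,\qquad \mathcal K\to\mathcal K'\to\mathcal Q\to,
\]
with the following properties. The object $\mathcal K$ is an iterated extension of objects $\tA_\eta$, and $\mathcal K'$ is an iterated extension of objects $\sigma\tA_\eta$, with $\eta$ intermediate. The object $\mathcal Q$ vanishes when $x_i-x_{i+1}$ is inverted.
\end{Lemma}

\begin{proof}
Let $\mathcal Y$ be the variety of the following data: a flag with $E^i$ omitted, an element $z$ preserving it, and an ordering $(x_i,x_{i+1})$ of the eigenvalues of $z$ on the rank two bundle $\mathcal V=E^{i-1}/E^{i+1}$. Exchanging these eigenvalues is an involution of $\mathcal Y$, again denoted by $\sigma$. Let $\pi\colon\widetilde\fk\to\mathcal Y$ be the natural map. On $\widetilde\fk$ there is an exact sequence $0\to\cL_{i+1}\to\mathcal V\to\cL_i\to0$. We first show that
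\begin{equation}\label{flop}
R\pi_*\cL_i\cong\sigma^*R\pi_*\cL_{i+1}.
\end{equation}

The variety $\widetilde\fk$ is closed in the $\mathbb P^1$-bundle $\mathbb P(\mathcal V)$ over $\mathcal Y$. The bundles $\cL_i$ and $\cL_{i+1}$ are restrictions of line bundles of fibre degree $\pm1$, whose first direct images vanish. The first direct image is right exact for a $\mathbb P^1$-bundle. Hence $\cL_i$ and $\cL_{i+1}$ have no higher direct images under $\pi$.

The map $\pi$ is an isomorphism over the open set $\mathcal Y^\circ$ where $z|_{\mathcal V}$ is not scalar. The complement of $\pi^{-1}(\mathcal Y^\circ)$ has codimension two in the smooth variety $\widetilde\fk$. So $\pi_*\cL_i$ and $\pi_*\cL_{i+1}$ are the direct images of their restrictions to $\mathcal Y^\circ$. On $\mathcal Y^\circ$ we have
\[
\cL_i=\mathcal V/\im(z-x_i),\qquad \sigma^*\cL_{i+1}=\im(z-x_{i+1}),
\]
and $z-x_{i+1}$ induces an isomorphism between them. This proves~\eqref{flop}.

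Now consider the vector bundle on $\mathcal Y$
\[
\mathcal W=\Sym^{e}\mathcal V\otimes(\det\mathcal V)^{\kappa_{i+1}}\otimes\bigotimes_{j\ne i,i+1}\cL_j^{\kappa_j},\qquad e=\kappa_i-\kappa_{i+1}-1 .
\]
It is invariant under $\sigma$. By~\eqref{flop} and the projection formula,
\[
\mathcal U:=R\Gamma(\widetilde\fk,\mathcal W\otimes\cL_i)\cong\sigma R\Gamma(\widetilde\fk,\mathcal W\otimes\cL_{i+1}).
\]
The bundle $\mathcal W\otimes\cL_i$ surjects onto $\cL_\kappa$. The bundle $\mathcal W\otimes\cL_{i+1}$ contains $\cL_{s_i\kappa}$ as a subbundle. The kernel of the first map and the cokernel of the second are filtered by the $\cL_\eta$ with $\eta$ intermediate. We obtain triangles
\[
\mathcal K\to\mathcal U\to\tA_\kappa\to,\qquad \sigma\tA_{s_i\kappa}\to\mathcal U\to\mathcal K'\to,
\]
with $\mathcal K$ and $\mathcal K'$ of the required form.

By the octahedral axiom, the composites $\sigma\tA_{s_i\kappa}\to\tA_\kappa$ and $\mathcal K\to\mathcal K'$ have the same cone $\mathcal Q$, namely the cone of $\mathcal K\oplus\sigma\tA_{s_i\kappa}\to\mathcal U$.

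Where $x_i\ne x_{i+1}$, the bundle $\mathcal V$ is the sum of its two eigenlines, and both $\cL_i$ and $\sigma^*\cL_{i+1}$ are identified with the $x_i$-eigenline $\ell$. Up to a twist, the first composite is induced there by $\ell^e\to\Sym^e\mathcal V\to\ell^e$, which is an isomorphism. So $\mathcal Q$ vanishes on this open set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We use induction on the number of boundary entries of $\kappa$ and then, for a fixed number, on $\#\{j<j':\kappa_j>\kappa_{j'}\}$. Recall that $F_\bT(\tA_\kappa)\Lo_R\C=F_\bT(\cA_\kappa)$.

If $\kappa$ has no boundary entries, the result follows from~\eqref{TX}, Proposition~\ref{mult}(1) and Lemma~\ref{nak}. If $\kappa_1=0$ or $\kappa_m=N$, then $F_\bT(\tA_\kappa)=0$ by~\eqref{TX}, Proposition~\ref{mult}(3) and Lemma~\ref{nak}.

In the remaining cases there is an $i$ such that $\kappa_i>\kappa_{i+1}$ and at least one of these two entries is a boundary entry. Indeed, let $i+1$ be the position of the first $0$ if there is one, and otherwise let $i$ be the position of the last $N$. Apply Lemma~\ref{rank2} at this $i$, and write
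\[
\overline F(Y)=F_\bT(Y)\Lo_{R^\kappa}\C .
\]

The induction hypothesis applies to $s_i\kappa$, and $s_i(R^{s_i\kappa})=R^\kappa$. Hence $\overline F(\sigma\tA_{s_i\kappa})$ lies in degree $0$.

An intermediate $\eta$ belongs to $\widetilde\Omega$ and has fewer boundary entries than $\kappa$. The ring $R^\eta$ is generated by $R^\kappa$, $x_i$ and $x_{i+1}$, and is stable under $s_i$. By induction, $F_\bT(\mathcal K)$ and $F_\bT(\mathcal K')$ lie in degree $0$ and are free over this ring. So $\overline F(\mathcal K)$ and $\overline F(\mathcal K')$ lie in degree $0$. Since at least one of $x_i$, $x_{i+1}$ does not belong to $R^\kappa$, multiplication by $x_i-x_{i+1}$ is injective on $\overline F(\mathcal K)$.

The second triangle now shows that $\overline F(\mathcal Q)$ lies in degrees $-1$ and $0$, and that its cohomology in degree $-1$ embeds in $\overline F(\mathcal K)$. That cohomology vanishes when $x_i-x_{i+1}$ is inverted, so it is zero.

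By the first triangle, $\overline F(\tA_\kappa)$ lies in degree $0$. Lemma~\ref{nak}, applied over $R^\kappa$, completes the induction.
\end{proof}

\section{Tilting modules in truncated categories}\label{s6}

We now prove Theorem~\ref{trunc}, so $\g$ is again arbitrary. By~\cite{BB}, replacing $P^+$ by a saturated subset containing $\lambda$ does not change $T(\lambda,r)(\Gamma)$. The theorem therefore covers those categories as well.

\subsection{Rearranging a standard filtration}

List the dominant weights $\le\lambda$ as $\lambda=\lambda_0,\lambda_1,\dots,\lambda_k$, in such a way that $\lambda_i>\lambda_j$ implies $i<j$. Choose $c_0\ge1$ such that all the modules $\Delta(\lambda_i)$ have grades at most $c_0$, and put $c_1=(k+1)c_0$. For $p\in\Z$, set
\[
\mathcal S_p=\{(\lambda_i,s):s\ge p+ic_0\}.
\]

\begin{Lemma}\label{rearr}
Let $X=T(\lambda,r)(P^+\times J)$, where $J$ is unbounded above, and let $p\le r$. There are submodules $\Delta(\lambda,r)\subset X\langle p\rangle\subset X$ such that $X\langle p\rangle/\Delta(\lambda,r)$ and $X/X\langle p\rangle$ have standard filtrations, and
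\[
X_{\ge p+c_1}\subset X\langle p\rangle\subset X_{\ge p}.
\]
\end{Lemma}

\begin{proof}
We claim that $\Ext^1(\Delta(\lambda_i,s),\Delta(\lambda_j,s'))=0$ whenever $(\lambda_i,s)\in\mathcal S_p$ and $(\lambda_j,s')\notin\mathcal S_p$. For $j\ge i$ this is Theorem~\ref{known}(3). For $j<i$ we have $s'+c_0<s$. Then $\Delta(\lambda_j,s')$ lies in grades below $s$, and the part of any extension in grades $\ge s$ is a complementary submodule.

The standard modules of $\mathcal G(P^+\times J)$ are local Weyl modules. Since $X_{\ge p}$ is finite-dimensional, only finitely many standard factors of $X$ are indexed by $\mathcal S_p$. By the claim, we can reorder a finite initial part of the chain in Theorem~\ref{known}(2) so that these factors come first, with $\Delta(\lambda,r)$ still at the bottom. Let $X\langle p\rangle$ be the submodule which they form. Its grades are at least $p$, and all the remaining factors lie in grades below $p+c_1$.
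\end{proof}

\subsection{Proof of Theorem~\ref{trunc}}

Take $c=\max(c',2c_1)$, with $c'$ as in Theorem~\ref{known}(2). Suppose that $J$ has an upper bound. Then $\sup J\ge r+c'$, so the tilting module for the interval obtained by removing this bound already has its grades in $J$. Its two filtrations are standard and costandard filtrations in $\mathcal G(\Gamma)$. By Theorem~\ref{known}(1), it is $T(\lambda,r)(\Gamma)$. We may therefore assume that $J$ is unbounded above. There is nothing more to prove if $J=\Z$, so let $J=[a,\infty)$.

Put $T=T(\lambda,r)$ and $T'=T(\lambda,r)(\Gamma)$. By Theorem~\ref{known}(3), the identity of $\Delta(\lambda,r)$ extends to homomorphisms
\[
f\colon T'\to T,\qquad g\colon T\langle a\rangle\to T'.
\]
For $g$ we use that the standard factors of $T\langle a\rangle$ are indexed by $\Gamma$.

Since $T/T\langle a\rangle$ has a standard filtration, $fg$ extends to an endomorphism of $T$. This endomorphism is the identity on $\Delta(\lambda,r)$, so it is an automorphism by Theorem~\ref{known}(2). As $T_{\ge a+c_1}\subset T\langle a\rangle$, the map $f$ is surjective in grades $\ge a+c_1$.

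Next, $a+c_1\le r$ and $f(T'\langle a+c_1\rangle)\subset T_{\ge a+c_1}\subset T\langle a\rangle$. So $gf$ is defined on $T'\langle a+c_1\rangle$. In the same way it extends to an automorphism of $T'$. Hence $f$ is injective in grades $\ge a+2c_1$, and it restricts to an isomorphism $T'_{\ge a+c}\cong T_{\ge a+c}$. \qed

\subsection*{Index of notation}

\noindent
Section 1: $u$, $v$, $|\mu|$, $d_\mu$, $b_\mu$.\\
Section~\ref{s21}: $M^\vee$, $W(\mu)$, $\Delta(\mu)$, $\bA_\mu$, $\mu_\kappa$, $K_{\eta\kappa}$.\\
Section~\ref{s23}: $S$, $R$, $Z$, $R_\kappa$, $\delta_\kappa$, $\tA_\kappa$, $\cA_\kappa$, $\cE_\kappa$, $Y^\dagger$.\\
Section~\ref{s24}: $\mathsf M_\kappa$, $\mathsf N_\kappa$, $\mathsf L_\kappa$, $n_{\eta\kappa}$.\\
Section~\ref{s31}: $\mu'$, $[\mu]!$, $\Xi(\lambda)$, $p_{\lambda\mu}$.\\
Section~\ref{s4}: $\nu$, $\widetilde\Omega$, $\Omega$, $\Omega^\circ$, $H$, $\tau$, $e_\kappa$, $\Phi$, $D_\kappa$, $F_X$, $B_\kappa$, $C_\kappa$.\\
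Section~\ref{s5}: $\bX$, $\bT$, $R^\kappa$.

\begin{thebibliography}{99}\itemsep=0pt\small
\bibitem{A1} Achar P.N., Perverse coherent sheaves on the nilpotent cone in good characteristic, \emph{Proc. Sympos. Pure Math.} \textbf{86} (2012), arXiv:1109.2813.
\bibitem{A2} Achar P.N., On exotic and perverse-coherent sheaves, in Representations of Reductive Groups, \emph{Progr. Math.} \textbf{312} (2015), 11--49, arXiv:1409.7346.
\bibitem{BB} Bennett M., Bianchi A., Tilting modules in truncated categories, \emph{SIGMA} \textbf{10} (2014), 030.
\bibitem{BC1} Bennett M., Chari V., Tilting modules for the current algebra of a simple Lie algebra, \emph{Proc. Sympos. Pure Math.} \textbf{86} (2012), 75--97, arXiv:1202.6050.
\bibitem{BC2} Bennett M., Chari V., Character formulae and a realization of tilting modules for $\mathfrak{sl}_2[t]$, arXiv:1409.4464.
\bibitem{BJ} Bennett M., Jenkins R., On some families of modules for the current algebra, arXiv:1508.00941.
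\bibitem{Be1} Bezrukavnikov R., Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone, \emph{Represent. Theory} \textbf{7} (2003), 1--18.
\bibitem{Be2} Bezrukavnikov R., Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves, \emph{Invent. Math.} \textbf{166} (2006), 327--357.
\bibitem{Be3} Bezrukavnikov R., Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group, \emph{Israel J. Math.} \textbf{170} (2009), 185--206.
\bibitem{Br} Broer B., Line bundles on the cotangent bundle of the flag variety, \emph{Invent. Math.} \textbf{113} (1993), 1--20.
\bibitem{CFK} Chari V., Fourier G., Khandai T., A categorical approach to Weyl modules, \emph{Transform. Groups} \textbf{15} (2010), 517--549.
\bibitem{CI} Chari V., Ion B., BGG reciprocity for current algebras, \emph{Compos. Math.} \textbf{151} (2015), 1265--1287.
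\bibitem{CL} Chari V., Loktev S., Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$, \emph{Adv. Math.} \textbf{207} (2006), 928--960.
\bibitem{CP} Chari V., Pressley A., Weyl modules for classical and quantum affine algebras, \emph{Represent. Theory} \textbf{5} (2001), 191--223.
\bibitem{CHNT} Chen F., Huang X., Niu S., Tan S., Local Weyl modules and skew Howe duality, arXiv:2606.05831.
\bibitem{FKM} Feigin E., Khoroshkin A., Makedonskyi I., Peter--Weyl, Howe and Schur--Weyl theorems for current groups, arXiv:1906.03290.
\bibitem{FF} Finkelberg M., Fujita R., Coherent IC-sheaves on type $A_n$ affine Grassmannians and dual canonical basis of affine type $A_1$, arXiv:1901.05994.
\bibitem{FoL} Fourier G., Littelmann P., Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, \emph{Adv. Math.} \textbf{211} (2007), 566--593.
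\bibitem{Fu} Fujita R., Tilting modules of affine quasi-hereditary algebras, arXiv:1610.02621.
\bibitem{Ho} Howe R., Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, \emph{Israel Math. Conf. Proc.} \textbf{8} (1995), 1--182.
\bibitem{KK} Kang S.-J., Kashiwara M., Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras, \emph{Invent. Math.} \textbf{190} (2012), 699--742.
\bibitem{Kl} Kleshchev A., Affine highest weight categories and affine quasihereditary algebras, \emph{Proc. Lond. Math. Soc.} \textbf{110} (2015), 841--882.
\bibitem{Lu} Lusztig G., Singularities, character formulas, and a $q$-analog of weight multiplicities, \emph{Ast\'erisque} \textbf{101--102} (1983), 208--229.
\bibitem{MTA} Minn-Thu-Aye M., Multiplicity formulas for perverse coherent sheaves on the nilpotent cone, Ph.D. Thesis, Louisiana State University, 2013.
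\bibitem{Na} Naoi K., Weyl modules, Demazure modules and finite-dimensional representations of non-simply laced type, \emph{Adv. Math.} \textbf{229} (2012), 875--934.
\bibitem{Os} Ostrik V., On the equivariant $K$-theory of the nilpotent cone, \emph{Represent. Theory} \textbf{4} (2000), 296--305.
\bibitem{Ri} Ringel C.M., The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences, \emph{Math. Z.} \textbf{208} (1991), 209--223.
\bibitem{Sa} Sanderson Y.B., On the connection between Macdonald polynomials and Demazure characters, \emph{J. Algebraic Combin.} \textbf{11} (2000), 269--275.
\end{thebibliography}

\end{document}
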